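\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Fa}{\mathsf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Prob}{\mathbb{P}}
\renewcommand{\vec}[1]{{\bf #1}}
\setlist[enumerate]{label=(\alph*),itemsep=4pt,leftmargin=*}

\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\begin{document}
\title[Factorization length distribution: range and rate]{Factorization length distribution for numerical semigroups: the exact range and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The factorization lengths of a large element $n$ of a fixed numerical semigroup are distributed according to a B-spline. We determine how large $n$ has to be. Let $\mu$ be the Frobenius number plus the sum of the $k$ generators, and put $u=(k-1)\mu/n$. We prove that the Kolmogorov distance to the B-spline is at most $u+u^2$, and that the leading constant is optimal for every $k$. For fixed $k$ and arbitrarily varying generators, the distance tends to zero if and only if $n/\mu\to\infty$. For each fixed semigroup, we also compute the distance up to an error $O(n^{-2})$.
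\end{abstract}

\maketitle

\section{Introduction}

Let $\NN=\{0,1,2,\ldots\}$. Fix $k\geq3$ and positive integers $n_1\leq\cdots\leq n_k$ with greatest common divisor $1$, and let $S=\langle n_1,\ldots,n_k\rangle$ be the \emph{numerical semigroup} that they generate. Redundant and repeated generators are allowed. The set of \emph{factorizations} of $n\in S$ is
\[
\Fa(n)=\{\vec a\in\NN^k: a_1n_1+\cdots+a_kn_k=n\},
\]
and the \emph{length} of $\vec a$ is $\|\vec a\|=a_1+\cdots+a_k$. More generally, a vector $\vec m\in\RR^k$ defines a \emph{weighted length} $\vec m\cdot\vec a$. We always assume that the numbers $x_i=m_i/n_i$ are not all equal. The \emph{Frobenius number} $g$ is the largest integer outside $S$, so that $g=-1$ if $S=\NN$.

Let $Y$ be uniformly distributed on the simplex $\Delta=\{y\in\RR_{\geq0}^k:\sum y_i=1\}$. For nonzero $n\in S$, put
\[
\Phi_n(x)=\frac{|\{\vec a\in\Fa(n):\vec m\cdot\vec a\leq xn\}|}{|\Fa(n)|},
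\qquad
\Phi(x)=\Prob\Big(\sum_i x_iY_i\leq x\Big).
\]
The density $F=\Phi'$ is the Curry--Schoenberg B-spline with knots $x_1,\ldots,x_k$ \cite{CS}. For ordinary lengths and distinct generators it is
\[
F(x)=\frac{(k-1)n_1\cdots n_k}{2}\sum_{r=1}^k\frac{|1-n_rx|(1-n_rx)^{k-3}}{\prod_{j\neq r}(n_j-n_r)}.
\]
Our subject is the \emph{Kolmogorov distance}
\[
D(n)=\sup_{x\in\RR}|\Phi_n(x)-\Phi(x)|.
\]

Garcia, Omar, O'Neill, and Yih \cite{II}, extending the three-generator case \cite{I}, proved that $\Phi_n\to\Phi$ for ordinary lengths when $S$ is fixed, and they asked for the rate. Lengths in residue classes were studied in \cite{III}, and weighted lengths for $k=3$ in \cite{IV}. The strongest general estimate that we know of is due to Garcia and Udell \cite{V}. They count the factorizations whose weighted length lies in a given interval with an error of at most $8^{k-2}(k-1)^{(3k^2-k-7)/2}n^{k-2}$. Relative to the asymptotic size of $\Fa(n)$, this error is
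\begin{equation}\label{eq:GU}
8^{k-2}(k-1)^{(3k^2-k-7)/2}(k-1)!\,\frac{n_1n_2\cdots n_k}{n}.
\end{equation}
Thus $D(n)=O(1/n)$ for fixed $S$. This leaves open the best constant and the range of $n$ in which the B-spline describes the lengths. Our main result shows that both are governed by
\[
\mu=g+n_1+n_2+\cdots+n_k.
\]

\begin{Theorem}\label{T:Main}
Let $k\geq3$.
\begin{enumerate}
\item For all generators, all weights, and all nonzero $n\in S$,
\[
D(n)\leq\min\big\{u+u^2,\ \tfrac76u\big\},\qquad\text{in which}\quad u=\frac{(k-1)\mu}{n}.
\]
\item There is a $c_k>0$, depending only on $k$, such that for all generators, all weights, and all nonzero $n\in S$,
\[
D(n)\geq c_k\min\{1,\mu/n\}^{k^{k-1}}.
\]
\item For each $\eps\in(0,1)$ there is a sequence of semigroups $S$, each with $k$ minimal generators, and elements $n\in S$ such that $\mu/n\to\eps$ and, for ordinary lengths,
\[
\liminf D(n)\geq1-(1-\eps)^{k-1}.
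\]
\end{enumerate}
\end{Theorem}

The bound in (c) is at least $u-u^2/2$ with $u=(k-1)\eps$. The worst case of $D(n)$ is therefore $u+O(u^2)$, with an absolute implied constant, and the factor $k-1$ in (a) cannot be lowered for any $k$. Parts (a) and (b) together give the exact range of the limit law.

\begin{Corollary}\label{C:Range}
Fix $k\geq3$, and let the generators, the weights, and the nonzero element $n\in S$ vary along an arbitrary sequence. Then $D(n)\to0$ if and only if $n/\mu\to\infty$. If the generating sets are minimal, then $D(n)\to0$ if and only if $n/g\to\infty$.
\end{Corollary}

The upper bound is a case of the following inequality, proved in Section~\ref{S:Convex}. The \emph{covering radius} of a convex body $Q\subset\RR^d$ with respect to a full-rank lattice $\Lambda$ is the least $\eps$ such that $\Lambda+\eps Q=\RR^d$.

\begin{Theorem}\label{T:Convex}
Let $Q\subset\RR^d$ be a convex body with covering radius $\eps$ with respect to $\Lambda$, and put $u=d\eps$. Let $L$ be a translate of $\Lambda$ that meets $Q$. Then every closed half-space $H$ satisfies
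\[
\left|\frac{|Q\cap L\cap H|}{|Q\cap L|}-\frac{\vol(Q\cap H)}{\vol Q}\right|\leq\min\big\{u+u^2,\ \tfrac76u\big\}.
\]
\end{Theorem}

Our last result gives the exact size of the error for a single semigroup. Suppose that the generators are distinct, and let
\[
\delta=\gcd(n_2-n_1,\ldots,n_k-n_1),\qquad e_i=\gcd(n_j:j\neq i).
\]
Since $n_1$ is invertible modulo $\delta$ and $n_i$ is invertible modulo $e_i$, there are integers $\ell_n$ and $0\leq r_i<e_i$ with $n_1\ell_n\equiv n\pmod\delta$ and $n_ir_i\equiv n\pmod{e_i}$. Define
\[
B_n(x)=\sum_{i=1}^k\Big(\frac{e_i}{2}-r_i\Big)(1-n_ix).
\]
This affine function of $x$ is periodic in $n$. We write $\{\cdot\}$ for the fractional part.

\begin{Theorem}\label{T:Expansion}
Fix $n_1<\cdots<n_k$ and consider ordinary lengths. The following hold as $n\to\infty$, with implied constants that may depend on the generators and on $f$.
\begin{enumerate}
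\item Uniformly for $x\in\RR$,
\[
\Phi_n(x)=\Phi(x)+\frac{F(x)}{n}\left(B_n(x)+\frac\delta2-\delta\Big\{\frac{nx-\ell_n}{\delta}\Big\}\right)+O(n^{-2}).
\]
\item $\displaystyle D(n)=\frac1n\max_xF(x)\Big(\frac\delta2+|B_n(x)|\Big)+O(n^{-2})$.
\item For every $f\in C^2[1/n_k,1/n_1]$,
\[
\frac1{|\Fa(n)|}\sum_{\vec a\in\Fa(n)}f\Big(\frac{\|\vec a\|}{n}\Big)=\int fF\,dx-\frac1n\int f'FB_n\,dx+O(n^{-2}).
\]
\end{enumerate}
\end{Theorem}

In particular, $D(n)$ has order exactly $1/n$ for every such semigroup.

We draw on several ideas from the geometry of numbers. Kannan \cite{Kannan} showed that $\mu$ is a covering radius. Dadush \cite[Lem.~7.4.1]{Dadush} and Freyer and Lucas \cite{FL} bounded the total number of lattice points in a convex body in terms of its covering radius, and the proof of Theorem~\ref{T:Convex} adapts their tiling argument to the two sides of a hyperplane. Pillichshammer and Sonnleitner \cite{PS} gave two-sided bounds for the discrepancy of lattice points in a cube over all convex sets. Their lower bound chooses the test set to suit the lattice, whereas in Theorem~\ref{T:Main}b the direction of the half-spaces is prescribed. We use instead the fact that $\Phi$ has degree exactly $k-1$ between its knots, together with the recursive slicing familiar from Lenstra's algorithm \cite{Lenstra}. The lattice-point count behind Theorem~\ref{T:Expansion} is a form of the classical description of the second Ehrhart coefficient \cite{BR}.

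Section~\ref{S:Apps} contains applications. Sections~\ref{S:Convex}, \ref{S:Expansion}, and~\ref{S:Main} contain the proofs of Theorems~\ref{T:Convex}, \ref{T:Expansion}, and~\ref{T:Main}, and Section~\ref{S:End} records what remains open.

\section{Applications and Examples}\label{S:Apps}

\subsection{The range of the limit law}
The first assertion of Corollary~\ref{C:Range} is immediate from Theorem~\ref{T:Main}. If the generators are minimal, then $n_1\geq2$, and neither $n_1-1$ nor $n_i-n_1$ for $i>1$ belongs to $S$. Hence $g\geq1$ and $n_i\leq2g+1\leq3g$. Thus $g\leq\mu\leq(3k+1)g$, which gives the second assertion.

If $k$ varies as well, then Theorem~\ref{T:Main}a still gives $D(n)\to0$ whenever $k\mu/n\to0$. By part (c), it would not suffice to assume that $k\mu/n$ is bounded by a small positive constant.

Any bound for the Frobenius number makes Theorem~\ref{T:Main}a explicit in the generators. For instance, Schur's inequality $g\leq(n_1-1)(n_k-1)-1$ \cite{Brauer} yields
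\begin{equation}\label{eq:Schur}
\mu\leq n_1n_k+n_2+\cdots+n_{k-1}.
\end{equation}
Typical semigroups do better. If $(n_1,\ldots,n_k)$ is drawn uniformly from the coprime tuples in $[1,T]^k$, then $g/(n_1\cdots n_k)^{1/(k-1)}$ has a limiting distribution on $(0,\infty)$ as $T\to\infty$ \cite{Marklof}. By Corollary~\ref{C:Range}, the threshold for the limit law in a random semigroup is therefore $n\approx T^{k/(k-1)}$, whereas \eqref{eq:GU} requires $n$ to exceed $T^k$ in order of magnitude.

\begin{Example}
The semigroup $\langle118,150,162,175,182,258,373,387,456\rangle$ is considered in \cite{II}. The quantity \eqref{eq:GU} exceeds $1$ for all $n\leq10^{134}$. Even the crude bound \eqref{eq:Schur} gives $\mu\leq55495$, and hence $D(n)<0.01$ for all $n\geq4.5\cdot10^7$ and all weights.
\end{Example}

\subsection{Factorization-length statistics}
Let $I=[\min x_i,\max x_i]$.
\begin{enumerate}
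\item \textbf{Intervals.} For every interval $J$, the proportion of $\vec a\in\Fa(n)$ with $\vec m\cdot\vec a/n\in J$ differs from $\int_JF$ by at most $2D(n)$.

\item \textbf{Test functions.} For absolutely continuous $f$ on $I$, integration by parts gives
\begin{equation}\label{eq:Parts}
\frac1{|\Fa(n)|}\sum_{\vec a\in\Fa(n)}f\Big(\frac{\vec m\cdot\vec a}{n}\Big)-\int_IfF\,dx=-\int_If'(\Phi_n-\Phi)\,dx.
\end{equation}
This has modulus at most $D(n)\int_I|f'|$. Thus Theorem~\ref{T:Main}a gives uniform rates in parts (a) and (c) of the main theorem of \cite{II}, the latter for absolutely continuous test functions.

\item \textbf{Mean.} In the setting of Theorem~\ref{T:Expansion}, let $\bar x=\frac1k\sum1/n_i$, the mean of $F$. Taking $f(x)=x$ shows that the mean length is
\[
n\bar x-B_n(\bar x)+O(1/n).
\]

\item \textbf{Median.} In the same setting, let $\Phi(\tau)=\frac12$, so that $F(\tau)>0$. For $t\equiv\ell_n\pmod\delta$ with $t=\tau n+O(1)$, Theorem~\ref{T:Expansion}a gives
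\[
\Phi_n(t/n)=\frac12+\frac{F(\tau)}n\Big(t-\tau n+B_n(\tau)+\frac\delta2\Big)+O(n^{-2}).
\]
Hence the median length lies within $\delta/2+O(1/n)$ of $\tau n-B_n(\tau)$.
\end{enumerate}

\begin{Example}
Let $S=\langle6,9,20\rangle$ and $n\equiv4\pmod6$. Then $\delta=1$, $(e_1,e_2,e_3)=(1,2,3)$, and $(r_1,r_2,r_3)=(0,0,2)$, so $B_n(x)=1-2x$. The maximum in Theorem~\ref{T:Expansion}b occurs at $x=1/9$, and
\[
D(n)=\frac{460}{21n}+O(n^{-2}).
\]
For $n=10^5$, the mean and median lengths reported in \cite{II} are $10925.14$ and $10970$, while $F$ alone predicts $10925.93$ and $10970.61$. The corrected predictions are $10925.14$ and $10969.83$.
\end{Example}

\section{Proof of Theorem \ref{T:Convex}}\label{S:Convex}
We estimate the number of points on one side of the hyperplane from above, and the number on the other side from below (Subsection~\ref{SS:Tile}). The two errors then combine into a weighted average (Subsection~\ref{SS:Ratio}).

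\subsection{Two tilings}\label{SS:Tile}
Assume that $\eps<1$, and normalize so that $\vol Q=1$. Put
\[
\alpha=(1+\eps)^d-1,\qquad\beta=1-(1-\eps)^d,
\]
and note that $\beta\leq u\leq\alpha$. Write $H=\{\ell\leq t\}$ with $\ell$ linear, and let $v_-$ and $v_+$ be points of $Q$ at which $\ell$ is least and greatest. Set $P=Q\cap H$, $P'=Q\setminus H$, and
\[
G=\vol P,\qquad A=|P\cap L|\det\Lambda,\qquad A'=|P'\cap L|\det\Lambda.
\]

The body $\eps Q$ contains a measurable fundamental domain $T$ for $\Lambda$. To obtain one, partition a half-open fundamental parallelepiped according to the first translate $\eps Q+z$, in some enumeration of the $z\in\Lambda$, that contains a given point, and move each part by $-z$. The set $-T$ is also a fundamental domain.

The set $(P\cap L)+T$ has volume $A$ and lies in $(1+\eps)Q$, and on it $\ell\leq t+\eps\ell(v_+)$. The set $P'+\eps v_+$ has volume $1-G$ and also lies in $(1+\eps)Q$, and on it $\ell>t+\eps\ell(v_+)$. These two sets are disjoint, so
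\begin{equation}\label{eq:Up}
A\leq G+\alpha.
\end{equation}

Now let $y\in(1-\eps)Q$, and choose $w\in T$ with $y+w\in L$. By convexity, $y+w$ and $y+\eps v_-$ belong to $Q$. If $y+w\in P'$, then $y\in(P'\cap L)-T$, a set of volume $A'$. Otherwise $\ell(y+\eps v_-)\leq\ell(y+w)\leq t$, so $y\in P-\eps v_-$. Hence $(1-\eps)^d\leq A'+G$, that is,
\begin{equation}\label{eq:Down}
A'\geq1-G-\beta.
\end{equation}
Taking $H$ disjoint from $Q$ recovers the following bound of \cite{FL}, which we use later. Without the normalization of $\vol Q$, it reads
\begin{equation}\label{eq:Total}
|Q\cap L|\det\Lambda\geq(1-\eps)^d\vol Q.
\end{equation}

\subsection{Completing the proof}\label{SS:Ratio}
The theorem is trivial if $u\geq1$, so assume that $u<1$. If $1-G-\beta\geq0$, then \eqref{eq:Up} and \eqref{eq:Down} give
\[
\frac{A}{A+A'}-G\leq\frac{G+\alpha}{1+\alpha-\beta}-G=\frac{\alpha(1-G)+\beta G}{1+\alpha-\beta}\leq\frac{\alpha}{1+\alpha-\beta}.
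\]
If $1-G-\beta<0$, then the left side is less than $\beta$, and $\beta\leq\alpha/(1+\alpha-\beta)$ because $(\alpha-\beta)(1-\beta)\geq0$. Applying the same estimate to the half-space $\{\ell\geq t\}$ bounds $G-A/(A+A')$ by the same quantity.

The ratio $\alpha/(1+\alpha-\beta)$ increases with each of $\alpha$ and $\beta$. Since $\beta\leq u$ and $\alpha\leq e^u-1\leq u+\frac34u^2$, it is at most
\[
u\cdot\frac{4+3u}{4+3u^2}.
\]
The last fraction is at most $1+u$. It is also at most $\frac76$, because $21u^2-18u+4$ has negative discriminant. \qed

\section{Proof of Theorem \ref{T:Expansion}}\label{S:Expansion}
Moving each facet of a polytope outward by half a lattice step removes the second-order error in the lattice-point count (Subsection~\ref{SS:Half}). We then identify the shifted polytope (Subsection~\ref{SS:Shift}).

\subsection{A half-step correction}\label{SS:Half}

\begin{Lemma}\label{L:Half}
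Let $d\geq2$. Fix pairwise nonproportional linear forms $\xi_0,\ldots,\xi_k$ on $\RR^d$, each of which maps $\ZZ^d$ onto $\ZZ$. Let $c_j=\xi_j+z_j$, with integers $z_j$ that may vary with a parameter $n\geq1$. Suppose that for each fixed $C$ the set $\{c_0,\ldots,c_k\geq-C\}$ has diameter $O(n)$. Then
\[
|\{a\in\ZZ^d:c_0(a),\ldots,c_k(a)\geq0\}|=\vol\{c_0,\ldots,c_k\geq-\tfrac12\}+O(n^{d-2}).
\]
The implied constant depends only on the forms and on the diameter bounds.
\end{Lemma}

\begin{proof}
Let $R$ be the polytope on the right, and let $U$ be uniform on $[-\frac12,\frac12]^d$. Then $\vol R=\sum_{a\in\ZZ^d}\Prob(a+U\in R)$. For $m\in\ZZ$, put
\[
\varphi_j(m)=\mathbf 1_{m\geq0}-\Prob\big(m+\xi_j(U)\geq-\tfrac12\big).
\]
Choose $C$ with $|\xi_j(U)|\leq C-1$ for all $j$, so that $\varphi_j(m)=0$ for $|m|>C$. Since $\xi_j(U)$ is symmetric and has no atoms, $\varphi_j(-1-m)=-\varphi_j(m)$. Hence $\sum_m\varphi_j(m)=0$.

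Fix a large constant $C'\geq C$. Call $a\in\ZZ^d$ \emph{exceptional} if $c_i(a)\geq-C'$ for all $i$ and $|c_i(a)|\leq C'$ for at least two $i$. Since no two forms are proportional, there are $O(n^{d-2})$ exceptional points. At every other point,
\[
\prod_j\mathbf 1_{c_j(a)\geq0}-\Prob(a+U\in R)=\sum_j\varphi_j(c_j(a))\prod_{i\neq j}\mathbf 1_{c_i(a)\geq0}.
\]
Indeed, both sides vanish if some $c_i(a)<-C$, and otherwise all but at most one of the $c_i(a)$ exceed $C$. Summing over $a$, we find that the count minus $\vol R$ equals
\[
\sum_j\sum_{|m|\leq C}\varphi_j(m)N_j(m)+O(n^{d-2}),
\]
in which $N_j(m)$ counts the $a\in\ZZ^d$ with $c_j(a)=m$ and $c_i(a)\geq0$ for all $i\neq j$. Fix $w_j\in\ZZ^d$ with $\xi_j(w_j)=1$. If $C'$ is large enough, translation by $mw_j$ matches the points counted by $N_j(0)$ with those counted by $N_j(m)$, apart from exceptional points. Thus $N_j(m)=N_j(0)+O(n^{d-2})$, and the result follows from $\sum_m\varphi_j(m)=0$.
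\end{proof}

\subsection{Completing the proof}\label{SS:Shift}
Put $d=k-1$. Both sides of (a) agree outside $I=[1/n_k,1/n_1]$, so it suffices to treat $x\in I$. The integer points of the hyperplane $\sum n_ia_i=n$ form a translate of a lattice of rank $d$. On them, $a_i$ takes exactly the values in $r_i+e_i\ZZ$, because the other terms contribute an arbitrary multiple of $e_i$. Similarly, $\sum a_i$ takes exactly the values in $\ell_n+\delta\ZZ$, because $n=n_1\sum a_i+\sum(n_i-n_1)a_i$.

Let $t=nx-\delta\{(nx-\ell_n)/\delta\}$, the largest element of $\ell_n+\delta\ZZ$ that does not exceed $nx$. Apply Lemma~\ref{L:Half} on this hyperplane to
\[
c_0=\frac{t-\sum a_i}{\delta},\qquad c_i=\frac{a_i-r_i}{e_i}\quad(1\leq i\leq k).
\]
Their linear parts are pairwise nonproportional on $\sum n_ia_i=0$, since $k\geq3$ and the $n_i$ are distinct and positive. The points counted are the factorizations of length at most $nx$.

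Put $s_i=e_i/2-r_i$, $\sigma=\sum s_i$, and $\theta=\sum n_is_i$. In the coordinates $b_i=a_i+s_i$, the shifted polytope is
\[
b_i\geq0,\qquad\sum n_ib_i=n+\theta,\qquad\sum b_i\leq t+\delta/2+\sigma.
\]
Consequently, for a constant $\kappa>0$ that depends only on the generators,
\[
|\Fa(n)|\,\Phi_n(x)=\kappa(n+\theta)^d\,\Phi\Big(\frac{t+\delta/2+\sigma}{n+\theta}\Big)+O(n^{d-2}).
\]
The same argument with $x=2$ gives $|\Fa(n)|=\kappa(n+\theta)^d+O(n^{d-2})$. For $x\in I$, the argument of $\Phi$ is
\[
x+\frac{t-nx+\delta/2+\sigma-\theta x}{n}+O(n^{-2}),
\]
and $\sigma-\theta x=B_n(x)$. Since the knots are distinct and $k\geq3$, the density $F$ is Lipschitz. Taylor's formula now gives (a).

The function $\psi_n(x)=\delta/2-\delta\{(nx-\ell_n)/\delta\}$ has period $\delta/n$, mean zero, and range $(-\delta/2,\delta/2]$. The functions $F$ and $FB_n$ vary by $O(1/n)$ over each period, which gives (b). Since $f'F$ is Lipschitz, $\int_If'F\psi_n=O(1/n)$. Substituting (a) into \eqref{eq:Parts} gives (c). \qed

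\section{Proof of Theorem \ref{T:Main}}\label{S:Main}
We first pass to lattice points in $\Delta$ and prove (a) (Subsection~\ref{SS:Cover}). For (b), we show that $\Phi$ stays away from piecewise polynomials of lower degree with few pieces (Subsection~\ref{SS:Degree}), and then approximate $\Phi_n$ by such functions (Subsections~\ref{SS:Coarse} and~\ref{SS:Fine}). The examples for (c) are in Subsection~\ref{SS:Sharp}. Throughout, $d=k-1$.

\subsection{The covering radius}\label{SS:Cover}
Let $\Gamma=n_1\ZZ\times\cdots\times n_k\ZZ$ and $H_r=\{y\in\RR^k:\sum y_i=r\}$. We include the short proof of Kannan's theorem \cite{Kannan} in the form that we need.

\begin{Lemma}\label{L:Kannan}
The least $r\geq0$ such that $(\Gamma\cap H_0)+r\Delta=H_r$ is $\mu$.
\end{Lemma}

\begin{proof}
The equality says that every $y\in H_r$ is coordinatewise at least some point of $\Gamma\cap H_0$. Let $y\in H_\mu$, and put $b_i=n_i\lfloor y_i/n_i\rfloor$. Then $\sum b_i>\mu-\sum n_i=g$, so $\sum b_i=\sum n_ia_i$ for some $\vec a\in\NN^k$. The point with coordinates $b_i-n_ia_i$ has the required property.

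Suppose instead that $\max\{g,0\}\leq r<\mu$. Choose $b\in\Gamma\cap H_g$, and put $y_i=b_i+n_i(r-g)/\sum_jn_j$. Then $y\in H_r$ and $y_i<b_i+n_i$. Any $z\in\Gamma\cap H_0$ with $z\leq y$ would satisfy $z\leq b$, and then $g=\sum(b_i-z_i)\in S$, which is false. Since the covering property is monotone in $r$, the lemma follows.
\end{proof}

Put
\[
\Lambda=\tfrac1n(\Gamma\cap H_0),\qquad L=\tfrac1n(\Gamma\cap H_n),\qquad\ell(y)=\sum x_iy_i.
\]
The substitution $y_i=n_ia_i/n$ identifies $\Fa(n)$ with $\Delta\cap L$, and $\vec m\cdot\vec a/n$ with $\ell(y)$. By Lemma~\ref{L:Kannan}, the covering radius of $\Delta\subset H_1$ with respect to $\Lambda$ is $\eps=\mu/n$. Theorem~\ref{T:Convex} now gives (a).

\subsection{A gap in degree}\label{SS:Degree}
An increasing affine change of the variable $x$ does not alter $D(n)$. In the proof of (b) we therefore assume that $\min x_i=0$ and $\max x_i=1$.

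Say that $\Psi:\RR\to\RR$ has \emph{type} $(j,M)$ if there is a set of at most $M$ points such that $\Psi$ is a polynomial of degree at most $j$ on each component of its complement. We use the following observation repeatedly. If $E\subseteq H_1$ is an affine subspace of dimension $j$, then
\begin{equation}\label{eq:Type}
t\mapsto\vol_j\{y\in\Delta\cap E:\ell(y)\leq t\}\quad\text{has type }(j,2^k).
\end{equation}
This is clear if $\Delta\cap E$ has dimension less than $j$ or if $\ell$ is constant on $E$. Otherwise, triangulate $\Delta\cap E$ using only its vertices. Each simplex contributes a multiple of the integral of a B-spline, whose knots are values of $\ell$ at vertices. There are at most $2^k$ vertices, since each is determined by its set of zero coordinates.

\begin{Lemma}\label{L:Gap}
If $\Psi$ has type $(d-1,M)$, then $\sup|\Phi-\Psi|\geq d!\,(4d(M+d))^{-d}$.
\end{Lemma}

\begin{proof}
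We claim that between consecutive distinct knots, $\Phi$ is a polynomial of degree $d$ whose leading coefficient has modulus at least $1$. Pointwise convergence of polynomials of degree at most $d$ on an interval implies convergence of their coefficients. We may therefore perturb the knots within $[0,1]$ and assume that they are distinct. Then the formula for the B-spline \cite{CS} gives
\[
\Phi(t)=1-\sum_{x_r>t}\frac{(x_r-t)^d}{\prod_{j\neq r}(x_r-x_j)}.
\]
Fix $t\in(0,1)$ that is not a knot, and let $\chi$ be the indicator of $(t,\infty)$. Up to sign, the leading coefficient of $\Phi$ near $t$ is the divided difference $[x_1,\ldots,x_k]\chi$.

For a nonempty set $X$ of knots, exactly $p$ of which exceed $t$, put $\gamma(X)=(-1)^{p-1}[X]\chi$. If $X$ lies on one side of $t$, then $\gamma(X)=1$ when $X$ is a single knot above $t$, and $\gamma(X)=0$ otherwise. If $X$ has points on both sides of $t$, then the recursion for divided differences reads
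\[
\gamma(X)=\frac{\gamma(X\setminus\{\min X\})+\gamma(X\setminus\{\max X\})}{\max X-\min X}.
\]
The denominator is at most $1$, so induction on $|X|$ gives $\gamma(X)\geq1$ for all such $X$. This proves the claim.

The knots and the breakpoints of $\Psi$ divide $(0,1)$ into at most $M+d$ open intervals. One of these has length at least $1/(M+d)$. Inside it, take a $d$th finite difference with step $h=1/(2d(M+d))$. This annihilates $\Psi$, and its value on $\Phi$ has modulus at least $d!\,h^d$. Hence $2^d\sup|\Phi-\Psi|\geq d!\,h^d$.
\end{proof}

\subsection{Coarse lattices}\label{SS:Coarse}
We use the flatness theorem in the following form \cite{KL}. For each $j$ there is a $C_j$ such that, if a convex body $Q\subset\RR^j$ has covering radius $\rho$ with respect to a lattice, then some nonzero linear form $\xi$ that is integer-valued on the lattice satisfies $\max_Q\xi-\min_Q\xi\leq C_j/\rho$.

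\begin{Lemma}\label{L:Slices}
Fix $0\leq j\leq d$. For $\nu=1,2,\ldots$, let $E_\nu\subseteq H_1$ be an affine subspace of dimension $j$, and let $L_\nu\subseteq E_\nu$ be a translate of a lattice of rank $j$ that meets $Q_\nu=\Delta\cap E_\nu$. Let $\Theta_\nu$ be the distribution function of a linear form $\ell_\nu$ under the uniform measure on $Q_\nu\cap L_\nu$. Then, along a subsequence, there are a fixed $M$ and functions $\Psi_\nu$ of type $(j,M)$ such that $\sup|\Theta_\nu-\Psi_\nu|\to0$.

If $j\geq1$, the $Q_\nu$ have dimension $j$, and their covering radii are bounded away from zero, then the $\Psi_\nu$ can be taken of type $(j-1,M)$.
\end{Lemma}

\begin{proof}
We induct on $j$ and pass to subsequences freely. If $\ell_\nu$ is constant on $Q_\nu$, then $\Theta_\nu$ has type $(0,1)$. This covers $j=0$, and we may exclude this situation in general. If $\dim Q_\nu<j$, replace $E_\nu$ by the affine hull of $Q_\nu\cap L_\nu$, replace $L_\nu$ by its intersection with that hull, and apply the inductive hypothesis. Assume, then, that $\dim Q_\nu=j$, and let $\rho_\nu$ be the covering radius of $Q_\nu$.

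If $\rho_\nu\to0$, then Theorem~\ref{T:Convex} shows that $\Theta_\nu$ is uniformly within $o(1)$ of the distribution function of $\ell_\nu$ under normalized volume on $Q_\nu$. That function has type $(j,2^k)$ by \eqref{eq:Type}.

If $\rho_\nu$ is bounded away from zero, then the flatness theorem covers $Q_\nu\cap L_\nu$ by a bounded number of parallel hyperplanes of $E_\nu$, each meeting $L_\nu$ in a translate of a lattice of rank $j-1$. Discard those that miss $Q_\nu\cap L_\nu$, and assume that the number remaining is independent of $\nu$. Then $\Theta_\nu$ is a convex combination of the distribution functions of these slices. Apply the inductive hypothesis to each slice in turn, and take the same convex combination of the approximants. The result has type $(j-1,M)$ for a fixed $M$.
\end{proof}

Fix $\eps_0>0$. We deduce that
\begin{equation}\label{eq:Coarse}
\inf\{D(n):\mu/n\geq\eps_0\}>0,
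\end{equation}
in which the infimum is over all generators, weights, and nonzero $n\in S$, with $k$ fixed. Indeed, suppose that $D(n)\to0$ along a sequence with $\mu/n\geq\eps_0$. Apply the last assertion of Lemma~\ref{L:Slices} with $Q_\nu=\Delta$. Along a subsequence, the functions $\Phi_n$, and hence the corresponding functions $\Phi$, are uniformly within $o(1)$ of functions of type $(d-1,M)$ with $M$ fixed. This contradicts Lemma~\ref{L:Gap}.

\subsection{Fine lattices}\label{SS:Fine}
In this subsection, $c$ and $C$ denote positive constants that depend only on $k$, as do all implied constants. By \eqref{eq:Coarse}, it suffices to prove (b) for $\eps=\mu/n<\eps_0$, in which $\eps_0=\eps_0(k)\leq\frac12$ is small.

By the reduction theory of lattices \cite{Cassels}, $\Lambda$ has a basis $b_1,\ldots,b_d$ whose Euclidean lengths $\lambda_1\leq\cdots\leq\lambda_d$ satisfy $\lambda_1\cdots\lambda_d\leq C\det\Lambda$. Let $\Lambda_j$ be generated by $b_1,\ldots,b_j$. Hadamard's inequality shows that $\det\Lambda_j\geq c\lambda_1\cdots\lambda_j$, and that the dual basis satisfies $|b_i^*|\leq C/\lambda_i$.

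A fundamental parallelepiped fits inside a translate of $C\lambda_d\Delta$, so $\eps\leq C\lambda_d$. Conversely, the range of $b_d^*$ on $\eps\Delta$ has length at least $1$, since the $\Lambda$-translates of $\eps\Delta$ cover its affine hull. Hence $\lambda_d\leq C\eps$, and we may choose $\eps_0$ so that $\lambda_d\leq1$. By \eqref{eq:Total},
\begin{equation}\label{eq:Many}
|\Delta\cap L|\geq\frac{c}{\lambda_1\cdots\lambda_d}.
\end{equation}

For $0\leq j\leq d-1$, put $M_j=(\lambda_{j+1}\cdots\lambda_d)^{-1}\geq1$. Split $L$ into cosets of $\Lambda_j$. The affine hull $E$ of such a coset is determined by the values of $b_{j+1}^*,\ldots,b_d^*$ on it, so at most $CM_j$ of these subspaces meet $\Delta$. If $j\geq1$ and $X\subseteq\Delta\cap E$ is convex, then
\[
|X\cap L|\det\Lambda_j=\vol_jX+O(\lambda_j).
\]
To see this, tile $E$ by fundamental parallelepipeds of $\Lambda_j$, which have diameter at most $j\lambda_j$. The error is at most the volume of the $j\lambda_j$-neighborhood in $E$ of the boundary of $X$. This volume is $O(\lambda_j)$, since $X$ is convex with diameter at most $\sqrt2$.

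Take $X=\{y\in\Delta\cap E:\ell(y)\leq t\}$, sum over $E$, and divide by $|\Delta\cap L|\det\Lambda_j$, which is at least $cM_j$ by \eqref{eq:Many}. In view of \eqref{eq:Type}, we find that $\Phi_n$ is uniformly within $O(\lambda_j)$ of a function of type $(j,CM_j)$. This also holds for $j=0$ with $\lambda_0=0$, since $\Phi_n$ is a step function with at most $CM_0$ jumps. Lemma~\ref{L:Gap} now provides positive constants $c'$ and $C'$, depending only on $k$, such that
\begin{equation}\label{eq:Scales}
D(n)\geq c'M_j^{-d}-C'\lambda_j\qquad(0\leq j\leq d-1).
\end{equation}

Let $j\leq d-1$ be the largest index for which $C'\lambda_j\leq\frac12c'M_j^{-d}$. It exists because $\lambda_0=0$. For $j<i\leq d-1$ we have $\lambda_i\geq cM_i^{-d}$, and therefore
\[
M_{i-1}=M_i/\lambda_i\leq CM_i^{k}.
\]
Since $M_{d-1}=1/\lambda_d\leq C/\eps$, at most $k-2$ iterations give $M_j\leq C\eps^{-k^{k-2}}$. By \eqref{eq:Scales},
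\[
D(n)\geq\tfrac12c'M_j^{-d}\geq c\,\eps^{(k-1)k^{k-2}}\geq c\,\eps^{k^{k-1}}.
\]
This proves (b).

\subsection{Completion of the proof}\label{SS:Sharp}
Fix $k$ and $\eps\in(0,1)$. For a large integer $q$, put
\[
n_i=q(q+i-1)\quad(1\leq i\leq k-1),\qquad n_k=q^3+1.
\]
These have greatest common divisor $1$. They are minimal generators, since $n_{k-1}<2n_1<n_k$ and $q\nmid n_k$.

The semigroup $S'=\langle q,q+1,\ldots,q+k-2\rangle$ has Frobenius number $g'<q^2$, so $n_k\in S'$. Every integer is uniquely of the form $rn_k+qs$ with $0\leq r<q$ and $s\in\ZZ$, and it belongs to $S$ precisely when $s\in S'$. Thus
\[
g=(q-1)n_k+qg'\qquad\text{and}\qquad\mu=q^4+O(q^3).
\]
Choose $n\equiv-1\pmod q$ with $|n-q^4/\eps|\leq q$. Then $\mu/n\to\eps$ as $q\to\infty$, and $n\in S$ for large $q$.

Every $\vec a\in\Fa(n)$ has $a_k\equiv-1\pmod q$, and hence $a_k\geq q-1$. Since $n_1\|\vec a\|\leq n-(n_k-n_1)a_k$, it follows that
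\[
\frac{n_1\|\vec a\|}{n}\leq t_q:=1-\frac{(q-1)(n_k-n_1)}{n}.
\]
Thus $\Phi_n(t_q/n_1)=1$. On the other hand, $t_q\to1-\eps$, $n_1/n_k\to0$, and $n_1/n_i\to1$ for $i<k$. Therefore
\[
\Phi(t_q/n_1)=\Prob\Big(\sum_i\frac{n_1}{n_i}Y_i\leq t_q\Big)\longrightarrow\Prob(Y_k\geq\eps)=(1-\eps)^{k-1}.
\]
This proves (c) and completes the proof of Theorem~\ref{T:Main}. \qed

\section{Concluding remarks}\label{S:End}
We have determined the range of the limit law for each $k$, the leading term of the worst-case error, and the leading term of the error for each semigroup with distinct generators. Two finer questions remain.

Parts (a) and (c) of Theorem~\ref{T:Main} differ at order $u^2$. We expect that the examples in (c) are extremal, so that $D(n)\leq1-(1-\mu/n)^{k-1}$ whenever $n\geq\mu$, but we have not proved this. The loss occurs only in \eqref{eq:Up}, since our argument would give exactly this bound if $\alpha$ could be replaced there by $\beta$.

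The exponent $k^{k-1}$ in Theorem~\ref{T:Main}b is an artifact of the iteration in Subsection~\ref{SS:Fine}, and the compactness argument in Subsection~\ref{SS:Coarse} supplies no value for $c_k$. We do not know the best exponent, or the best dependence of $c_k$ on $k$.

\end{document}
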